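\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}
\allowdisplaybreaks

\newcommand{\htheta}{{\widehat\theta}}
\newcommand{\tmax}{t_{\max}}
\newcommand{\one}{\mathbf{1}}

\title{Exact Confidence Intervals for Group Sequential Trials That Agree with the Test, Contain the Estimate, and Ignore Future Analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Early stopping is routine in clinical trials, and it invalidates the usual confidence interval.
A replacement is expected to be an interval, to have exact error probabilities, to agree with the test decision, to contain the maximum likelihood estimate, and to be computable without knowledge of analyses that never took place.
However, each of the established methods gives up at least one of these requirements.
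In this manuscript, we construct an interval that meets all five in the canonical normal model.
It applies to one-sided and two-sided designs with any number of analyses, including designs with futility boundaries or an inner wedge.
The construction needs the first analysis to carry a fraction of at least $\sin^2(\pi\alpha)$ of the maximal information, where $\alpha$ is the error probability in each tail; for a 95\% interval this is about 0.62\%.
A second condition enters only when the trial may stop for futility with a positive estimate.
We prove that neither condition can be weakened.
\end{abstract}

\section{Introduction}
Group sequential designs allow a trial to end as soon as the evidence for benefit, harm, or futility is convincing.
Many such trials are monitored by error spending \citep{lan1983}, so that the number and timing of the analyses need not be fixed in advance.
When the trial stops, the treatment effect must be reported with a confidence interval that accounts for the stopping rule.
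\citet[Section 8.5]{jennison2000} set out what is wanted from an exact procedure: the confidence set should be an interval, it should agree with the original test, it should contain the maximum likelihood estimate (MLE), and it should be well defined when information levels are unpredictable.
Subject to these requirements, narrower intervals are preferred.
Largely the same criteria organize the recent review by \citet{robertson2025a}.

The standard exact methods invert an ordering of the sample space.
The stage-wise ordering \citep{armitage1957, siegmund1978, tsiatis1984, kim1987} comes closest to the goal, since it agrees with the test and does not involve future analyses.
Its interval can exclude the MLE, however, and the ordering is only defined when the continuation regions are intervals.
The MLE ordering \citep{emerson1990} and the likelihood ratio and score orderings \citep{rosner1988, chang1989} require the information levels and boundaries of analyses that were never carried out, and they need not agree with the test.
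Other approaches make different concessions.
Repeated confidence intervals \citep{jennison1989} are conservative, intervals that condition on the stopping stage \citep{strickland2003, fan2006} can contradict the test \citep{robertson2025b}, and corrected pivots and resampling methods \citep{woodroofe1992, chuang1998} are approximate.
To our knowledge, it has remained open whether the requirements can be met simultaneously.

In this manuscript, we show that they can, and we determine when.
We do not order the sample space.
For each parameter value, we divide the error probability among the analyses according to the chance that the score process, continued to the maximal information, stays above a straight line.
A two-step adjustment at each analysis brings this allocation into agreement with the test.
Two familiar ideas are used along the way.
One is to evaluate a fixed-horizon event by its conditional probability, as in stochastic curtailment \citep{lan1982} and, recently, \citet{holmes2026}.
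The other is to replace a randomized rule by a threshold rule under a monotone likelihood ratio \citep{karlin1956}.
We then prove that our two conditions on the design are sharp, and we treat prespecified adaptive designs, for which a simpler answer is available.

\section{Method}
\subsection{Group sequential design and the five requirements}
We use the canonical model, in which the score at information level $t$ is
\[S(t)=\theta t+W(t),\qquad 0\le t\le \tmax,\]
where $\theta$ is the treatment effect and $W$ is a standard Brownian motion.
Here $\tmax$ is any prespecified upper bound on the information.
Analyses take place at $0<t_1<\dots<t_K\le\tmax$, with $t_1<\tmax$, and we write $S_k=S(t_k)$ and $W_k=W(t_k)$.
Only the $S_k$ up to the stopping stage are observed; the rest of the path is a device for defining probabilities.
As usual under error spending, the schedule may be unknown in advance but is unrelated to the observed scores, and we condition on it.

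At analysis $k$, the real line is partitioned into three finite unions of intervals.
The trial stops and concludes that $\theta>0$ if $S_k\in B_k=[b_k,\infty)$, where $0<b_k\le\infty$.
It continues if $S_k\in C_k$, and it stops with any other conclusion if $S_k\in D_k$.
We take $C_K=\emptyset$ and $b_K<\infty$.
Let $a_k=\sup D_k<\infty$, with $a_k=-\infty$ if $D_k$ is empty, so that
\[I_k=(a_k,b_k)\subseteq C_k .\]
Let $T$ be the stopping stage, $\htheta=S_T/t_T$ the MLE, and $R=\{S_T\in B_T\}$ the rejection event.
The test has size $P_0(R)=\alpha\in(0,1/2)$.

In a two-sided design, $D_k$ includes a lower rejection region $(-\infty,-b_k']$, and the corresponding event $R'$ also has null probability $\alpha$.
Replacing $S$ by $-S$ and $R$ by $R'$ gives the \emph{reflected} design, which is taken to be of the form above.
An inner wedge, that is, early acceptance for scores near zero, is allowed.

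We seek a rule with the following properties, where statements about outcomes are understood to hold with probability one.
\begin{itemize}
\item[(P1)] \emph{Interval.} The confidence set is $[L,U]$, where $L$ and $U$ are finite, nonrandomized functions of $(T,S_T)$.
\item[(P2)] \emph{Exactness.} $P_\theta(L>\theta)=P_\theta(U<\theta)=\alpha$ for every $\theta$.
\item[(P3)] \emph{Agreement.} $L>0$ if and only if $R$ occurs. In a two-sided design, also $U<0$ if and only if $R'$ occurs.
\item[(P4)] \emph{Containment.} $L\le\htheta\le U$.
\item[(P5)] \emph{Future independence.} When $T=k$, the limits depend on the design only through $\alpha$, $\tmax$, and the information levels and regions of analyses $1,\dots,k$.
\end{itemize}

\subsection{Conditions on the design}
Properties (P2) and (P4) together force $P_\theta(\htheta>\theta)\ge\alpha$.
A path leads to $\htheta\ge\theta$ under every possible stopping rule if it belongs to
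\[E_0=\{W(t)\ge0\text{ for all }t\in[t_1,\tmax]\}.\]
By L\'evy's arcsine law, $W$ has no zero in $[u,v]$ with probability $(2/\pi)\arcsin\sqrt{u/v}$ \citep{morters2010}.
Our first condition therefore states that $P(E_0)\ge\alpha$.

\begin{assumption}[Timing of the First Analysis]\label{as:time}
\[\alpha\le\frac1\pi\arcsin\sqrt{t_1/\tmax},\quad\text{that is,}\quad t_1/\tmax\ge\sin^2(\pi\alpha).\]
\end{assumption}

A futility boundary above zero removes some of these paths.
For $1\le k<K$, let $E_k$ be the event that either
\begin{itemize}
\item[(a)] for some $j\le k$, $W_i\in I_i$ for all $i<j$ and $W_j\ge b_j$; or
\item[(b)] $W_i\in I_i$ for all $i\le k$ and $W(t)\ge0$ for all $t\in[t_k,\tmax]$.
\end{itemize}

\begin{assumption}[Positive Futility Boundaries]\label{as:fut}
$P(E_k)\ge\alpha$ at every interim analysis $k<K$ with $a_k>0$.
In a two-sided design, the same holds for the reflected design.
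\end{assumption}

Assumption \ref{as:fut} is vacuous for one-sided designs that stop early only for efficacy and for two-sided designs without an inner wedge.
Otherwise it can be checked when the $k$th boundary is set, since $E_k$ involves no later analysis.

\subsection{Construction of the interval}\label{sec:construct}
\subsubsection{Lower limit after rejection}
Suppose the trial stops at analysis $k$ with $S_k=s\ge b_k$. Define
\[p_{k,s}(\theta)=P_\theta(R,\,T<k)+P_\theta(T=k,\,S_k\ge s),\qquad
\bar\theta=\min\Big\{\frac{s}{t_k},\ \min_{j<k}\frac{b_j}{t_j}\Big\}.\]
We let $L$ be the unique solution of $p_{k,s}(L)=\alpha$ in $[0,\bar\theta]$.
This is the stage-wise limit, so a positive trial reports the same lower limit as in current practice.

\subsubsection{Lower limit after any other outcome}
Here only values $\theta\le0$ have to be considered.
By Assumption \ref{as:time}, there is a constant $c\ge0$ with
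\begin{equation}\label{eq:c}
P\Big(\min_{t_1\le t\le\tmax}W(t)\ge c\Big)=\alpha .
\end{equation}
We attach to each path a weight, which may be read as the probability of declaring $\theta$ too small.
The initial weight is
\[\Psi_{1,\theta}=\one\{S(t)\ge\theta t+c\text{ for all }t\in[t_1,\tmax]\},\]
and it has mean $\alpha$ under $P_\theta$.
For a path functional $X$ and a set $I$, write
\[Q_{k,\theta}(X;I)=E_\theta\big[X\,\one\{T\ge k,\ S_k\in I\}\big].\]
At analyses $k=1,\dots,K$ we update the weight on $\{T\ge k\}$ by the following two-step procedure, with the convention $0/0=0$.

In the first step, paths that reject receive full weight, at the expense of paths with lower scores:
\[\Psi'_{k,\theta}=\begin{cases}1,& S_k\in B_k,\\ \kappa_k(\theta)\Psi_{k,\theta},& S_k\notin B_k,\end{cases}
\qquad
\kappa_k(\theta)=1-\frac{Q_{k,\theta}(1-\Psi_{k,\theta};B_k)}{Q_{k,\theta}(\Psi_{k,\theta};B_k^c)} .\]
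In the second step, weight is moved from $D_k$ up to $I_k$, in such a way that none remains on $D_k$ when $\theta=0$.
Let
\[H_{k,\theta}=\one\{S(t)\ge\theta(t-t_k)\text{ for all }t\in[t_k,\tmax]\},\qquad V_{k,\theta}=(1-\Psi'_{k,\theta})H_{k,\theta},\]
and put
\[\lambda_k=\frac{Q_{k,0}(\Psi'_{k,0};D_k)}{Q_{k,0}(V_{k,0};I_k)},\qquad
\kappa_k'(\theta)=1-\frac{\lambda_kQ_{k,\theta}(V_{k,\theta};I_k)}{Q_{k,\theta}(\Psi'_{k,\theta};D_k)} .\]
The updated weight is
\[\Psi_{k+1,\theta}=\begin{cases}\kappa_k'(\theta)\Psi'_{k,\theta},& S_k\in D_k,\\ \Psi'_{k,\theta}+\lambda_kV_{k,\theta},& S_k\in I_k,\\ \Psi'_{k,\theta},&\text{otherwise.}\end{cases}\]
The error probability allocated to stopping in $D_k$ is $m_k(\theta)=Q_{k,\theta}(\Psi_{k+1,\theta};D_k)$.
We spend it on the largest scores in $D_k$.
If the trial stops with $S_k=s\in D_k$, then
\begin{equation}\label{eq:L}
L=\sup\big\{\theta\le0:\ P_\theta(T=k,\ S_k\in D_k,\ S_k\ge s)\le m_k(\theta)\big\}.
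\end{equation}

\subsubsection{Upper limit}
In a two-sided design, $-U$ is the lower limit for the reflected design.
In a one-sided design there is no second decision to agree with, and no adjustment is needed.
For the outcome $(T,S_T)=(k,s)$, we set
\begin{equation}\label{eq:U}
U=\inf\Big\{\theta\in\mathbb R:\ P_\theta(T=k,\,S_k\le s)\le P_\theta\Big(T=k,\ \max_{t_1\le t\le\tmax}W(t)\le-c\Big)\Big\}.
\end{equation}

The properties of the resulting interval are given in the following Result, which is proved in Appendix \ref{app:main}.

\begin{result}[Characteristics of the Proposed Interval]\label{res:main}
Under Assumptions \ref{as:time} and \ref{as:fut}, the limits $L$ and $U$ are well defined and satisfy (P1)--(P5).
In particular, the coverage probability equals $1-2\alpha$ for every $\theta$.
\end{result}

\begin{remark}
If the trial cannot stop early, $[L,U]$ is the fixed-sample interval.
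If a one-sided trial can stop early only for efficacy, then $m_K(\theta)=\alpha-P_\theta(R)$, so that $L$ is the stage-wise limit for every outcome and only $U$ is new.
\end{remark}

\subsection{Sharpness of the conditions}
Neither assumption is an artifact of the construction.
By a \emph{completion} of the first $k$ analyses of a design, we mean a size-$\alpha$ design that begins with those analyses.
The following Result is proved in Appendix \ref{app:sharp}.

\begin{result}[Necessity of the Two Assumptions]\label{res:sharp}
(a) Suppose that $\alpha$, $t_1$ and $\tmax$ violate Assumption \ref{as:time}.
Then there are a one-sided design and a symmetric two-sided design, each with first analysis at $t_1$ and with $a_k<0$ for all $k<K$, for which no interval satisfies both (P2) and (P4).

(b) Suppose that Assumption \ref{as:time} holds, and that a one-sided design with continuation regions $C_j=I_j$ first violates Assumption \ref{as:fut} at analysis $k$.
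Then its first $k$ analyses have two completions, neither with a further positive interim futility boundary, such that no rule satisfies (P2)--(P5) for both.
\end{result}

Thus a single rule can serve all designs without positive interim futility boundaries if and only if $t_1/\tmax\ge\sin^2(\pi\alpha)$.
Likewise, a one-sided trial can adopt a positive futility boundary at analysis $k$, and retain all five properties whatever efficacy boundaries and nonpositive futility boundaries follow, if and only if $P(E_k)\ge\alpha$.

\subsection{Prespecified adaptive designs}
When the entire design is known, (P5) is not needed, and the remaining requirements can be characterized for each individual design.
The analysis times may then depend on the data, as in sample size re-estimation.
Let the final information $\tau\in[t_1,\tmax]$ be a stopping time such that $\htheta=S(\tau)/\tau$ has no atoms.
Let $R$ be any event determined by the data up to $\tau$ with $P_0(R)=\alpha$.
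We state the result for the lower limit; the upper limit follows by reflection.

\begin{result}[Prespecified Designs]\label{res:adapt}
There is a finite lower limit $L\le\htheta$ with $\{L>0\}=R$ and $P_\theta(L>\theta)=\alpha$ for all $\theta$ if and only if
\begin{equation}\label{eq:adapt}
P_\theta(R,\,\htheta>\theta)\ge\alpha\ \text{ for all }\theta\ge0,\qquad P_\theta(\htheta>\theta)\ge\alpha\ \text{ for all }\theta<0 .
\end{equation}
\end{result}

The limit is obtained by ranking outcomes first by the test decision and then by the MLE, a simple variant of the ordering of \citet{emerson1990}.
The derivation is given in Appendix \ref{app:adapt}.

\section{Analytical Examples}
\subsection{Size of the timing threshold}
Table \ref{tab:threshold} shows that Assumption \ref{as:time} is mild.
For a 95\% interval, $\tmax$ may be 160 times the information at the first analysis.

\begin{table}[htbp]
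\caption{Smallest information fraction at the first analysis allowed by Assumption \ref{as:time}.}\label{tab:threshold}
\begin{center}
\begin{tabular}{lccc}
\hline
Confidence level $1-2\alpha$ & 90\% & 95\% & 99\%\\\hline
$\sin^2(\pi\alpha)$ & 0.0245 & 0.0062 & 0.00025\\\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Designs with moderate futility boundaries}\label{sec:moderate}
Suppose that $a_k\le c$ at every interim analysis.
The event in (\ref{eq:c}) is then almost surely contained in every $E_k$, so that $P(E_k)\ge\alpha$.
Moreover, $\lambda_k=0$ for all $k$, and
\[m_k(\theta)=\kappa_1(\theta)\cdots\kappa_k(\theta)\,Q_{k,\theta}(\Psi_{1,\theta};D_k).\]
Let $\phi_v$ be the $N(0,v)$ density, $\Phi$ the standard normal distribution function, and $\Delta_k=t_{k+1}-t_k$.
For $w>c$, define $f_1(w)=\phi_{t_1}(w)$ and
\[f_{k+1}(w)=\int_{C_k-\theta t_k}f_k(v)\{\phi_{\Delta_k}(w-v)-\phi_{\Delta_k}(w+v-2c)\}\,dv,\]
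with $f_k(w)=0$ for $w\le c$.
The reflection principle gives
\[Q_{k,\theta}(\Psi_{1,\theta};I)=\int_{I-\theta t_k}f_k(w)\Big\{2\Phi\Big(\frac{w-c}{\sqrt{\tmax-t_k}}\Big)-1\Big\}\,dw,\]
where the factor in braces is $1$ if $t_k=\tmax$.
The limits therefore require only the kind of one-dimensional recursion that is already used to compute stopping boundaries.

\subsection{Comparison with the stage-wise interval}
Take $t_1=1$, $t_2=\tmax=2$ and $\alpha=0.025$.
The minimum in (\ref{eq:c}) is distributed as $W_1-|N|$, with $N$ an independent standard normal variable.
Since $W_1-N$ and $W_1+N$ are independent, (\ref{eq:c}) becomes $\{1-\Phi(c/\sqrt2)\}^2=\alpha$, and $c\approx1.417$.
Section \ref{sec:moderate} thus covers any futility boundary or inner wedge up to a standardized value of about 1.4.

Now consider the one-sided O'Brien--Fleming design with $b_1=2.797$ and no futility stopping.
If the trial reaches the second analysis, the stage-wise upper limit solves $P_\theta(S_1<b_1,\,S_2\le s)=\alpha$.
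It is therefore below $b_1+1.960=4.757$, however large the estimate may be.
In contrast, Appendix \ref{app:main} shows that (\ref{eq:U}) always satisfies $U\ge\htheta+c/t_T$, which here is about $\htheta+0.71$.

\section{Discussion}
This manuscript showed that the five requirements for a confidence interval after a group sequential test are compatible, and it identified sharp conditions under which one rule can deliver them.
The proposed interval leaves the test unchanged and retains the stage-wise lower limit after a positive trial.
For conventional designs, the outcomes at which the stage-wise interval excludes the MLE are rare, and the gain is a guarantee that covers them.
For designs with an inner wedge, the construction also supplies an exact, future-independent interval where the stage-wise ordering is unavailable.

We have not addressed the preference for narrow intervals.
The horizontal barrier in (\ref{eq:c}) was chosen because it attains the sharp threshold and yields simple formulas.
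We make no claim that it minimizes width, and we have not compared widths numerically.
Other barriers deserve study from this point of view.

Exactness refers to the canonical normal model and to equal tail probabilities, and Result \ref{res:sharp} should be read in the same sense.
For binary or time-to-event endpoints, the interval inherits the usual large-sample approximation.
Finally, we have treated stopping boundaries as binding.
If the rule actually followed has size below $\alpha$, as can happen with nonbinding futility, then (P2) and (P3) already conflict at $\theta=0$.

\appendix

\section{Technical Details for the Proposed Interval}\label{app:main}
\subsection{Preliminary facts}
The likelihood ratio of $P_\theta$ to $P_0$ at a stopping time $\tau\le\tmax$ is $\exp\{\theta S(\tau)-\theta^2\tau/2\}$.
Hence the laws $P_\theta$ have the same null sets and are continuous in total variation.
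We use four further facts.

\paragraph{(F1)} If $\htheta\ge m$ on an event of positive probability determined by the observed data, then the probability of that event is continuous and strictly increasing in $\theta\le m$.
This holds because the likelihood is strictly increasing to the left of $\htheta$.

\paragraph{(F2)} Suppose that events $R_\theta$ satisfy
\begin{equation}\label{eq:sandwich}
P_\theta(R_\theta)=\alpha\quad\text{and}\quad\{L>\theta\}\subseteq R_\theta\subseteq\{L\ge\theta\}\qquad\text{for all }\theta\in\mathbb R .
\end{equation}
Then $P_\theta(L>\theta)=\alpha$.
Indeed, $R_{\theta+\epsilon}\subseteq\{L>\theta\}\subseteq R_\theta$ for $\epsilon>0$, and $P_\theta(R_{\theta+\epsilon})\to\alpha$ as $\epsilon\to0$.

\paragraph{(F3)} Fix $k$ and $s_0$, and let $N(\theta)=\exp(\theta s_0-\theta^2t_k/2)$. For bounded $g$,
\begin{equation}\label{eq:mlr}
E_\theta\, g(S_k)/N(\theta)=\int g(s)\,e^{\theta(s-s_0)}\phi_{t_k}(s)\,ds .
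\end{equation}
If $g_\theta\ge0$ is nonincreasing in $\theta$ and vanishes above $s_0$, then $E_\theta\, g_\theta(S_k)/N(\theta)$ is nonincreasing.
If $g_\theta\ge0$ is nondecreasing in $\theta$ and vanishes below $s_0$, then this ratio is nondecreasing.

\paragraph{(F4)} $P(E_k)\ge\alpha$ for all $0\le k<K$.
For $k=0$ and for $a_k>0$ this is assumed.
If $a_k\le0$, then $E_{k-1}\subseteq E_k$ almost surely, because $W_k\ge0$ implies $W_k>a_k$ almost surely.

\subsection{Outcomes that reject}
Fix an outcome $(k,s)$ with $s\ge b_k$.
On the event that defines $p_{k,s}$ we have $\htheta\ge\bar\theta$, so $p_{k,s}$ is continuous and strictly increasing on $[0,\bar\theta]$ by (F1).
Also $p_{k,s}(0)\le P_0(R)=\alpha$.
We claim that
\begin{equation}\label{eq:pbar}
p_{k,s}(\theta)\ge\alpha\qquad\text{for all }\theta\ge\bar\theta .
\end{equation}
Choose $j<k$ with $\theta t_j\ge b_j$ if there is one; otherwise let $j=k$, in which case $\theta t_k\ge s$.
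Suppose that $E_{j-1}$ occurs, and note that $S_i\ge W_i$ for all $i$.
In case (a) of its definition, the trial avoids every $D_i$ until it rejects, and it rejects before analysis $j$.
In case (b), or if $j=1$, the trial either rejects before analysis $j$ or reaches it with $S_j\ge\theta t_j$.
Each of these outcomes is counted in $p_{k,s}(\theta)$, so (F4) gives (\ref{eq:pbar}).
It follows that $L$ is well defined and that $0\le L\le\bar\theta\le\htheta$.

For $\theta>0$, let $R_\theta=R\cap\{p_{T,S_T}(\theta)<\alpha\}$.
By monotonicity, (\ref{eq:pbar}), and the fact that $L\le0$ outside $R$, we have $R_\theta=\{L>\theta\}$.
The function $p_{K,b_K}(\theta)=P_\theta(R)$ equals $\alpha$ at $0$, so (F1) and (\ref{eq:pbar}) show that $P_\theta(R)\ge\alpha$.
On $R$, the variable $p_{T,S_T}(\theta)$ is the probability integral transform of an atomless measure of total mass $P_\theta(R)$.
Hence $P_\theta(R_\theta)=\alpha$, and (\ref{eq:sandwich}) holds for $\theta>0$.

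\subsection{The two-step procedure}
For a path $x$, a time $u$ and $\delta\ge0$, let $x^{u,\delta}(t)=x(t)+\delta(t-u)_+$.
Put $t_0=t_1$.
We prove by induction on $k=0,\dots,K$ that the weights are well defined, lie in $[0,1]$, and have the following properties for parameter values $\theta\le\theta+\delta\le0$.
\begin{itemize}
\item[(i)] $m_j(0)=0$ for $j\le k$, and
\[P_\theta(R,\,T\le k)+\sum_{j\le k}m_j(\theta)+E_\theta[\Psi_{k+1,\theta}\one\{T>k\}]=\alpha .\]
\item[(ii)] On paths with $T\ge k$ that have not rejected by analysis $k$, $\Psi_{k+1,\theta}>0$ implies $S(t)\ge\theta t$ for all $t\in[t_k,\tmax]$.
\item[(iii)] On paths $x$ with $T\ge k$, $\Psi_{k+1,\theta+\delta}(x^{u,\delta})\le\Psi_{k+1,\theta}(x)$ for all $u\ge t_k$.
\end{itemize}
For $k=0$, (i) is (\ref{eq:c}), (ii) follows from $c\ge0$, and (iii) follows from
\[x^{u,\delta}(t)-(\theta+\delta)t=x(t)-\theta t-\delta\min(t,u).\]
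In the same way, $H_{k,\theta+\delta}(x^{u,\delta})\le H_{k,\theta}(x)$ for $u\ge t_k$, with equality when $u=t_k$.

Property (iii) is used as follows.
Given $S_k=s$, the path before $t_k$ is a Brownian bridge whose law is free of $\theta$, and afterwards it is an independent Brownian motion with drift $\theta$.
The conditional law under $\theta+\delta$ is therefore the image of that under $\theta$ by $x\mapsto x^{t_k,\delta}$, and this map preserves $\{T\ge k\}$.
Consequently, if functionals $X_\theta$ satisfy the inequality in (iii) at $u=t_k$, then
\begin{equation}\label{eq:cond}
E_\theta[X_\theta\one\{T\ge k\}\mid S_k=s]\ \text{ is nonincreasing in }\theta .
\end{equation}
If they satisfy the reverse inequality, it is nondecreasing.

Now assume (i)--(iii) for $k-1$, and let $\alpha_k=P_0(R,\,T\le k)$.

\paragraph{First step.}
Nothing changes if $b_k=\infty$.
Otherwise let
\[v(\theta)=Q_{k,\theta}(1-\Psi_{k,\theta};B_k),\qquad y(\theta)=Q_{k,\theta}(\Psi_{k,\theta};B_k^c).\]
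By (\ref{eq:cond}) and (F3) with $s_0=b_k$, the ratio $v/N$ is nondecreasing and $y/N$ is nonincreasing.
By (i), $y(0)-v(0)=\alpha-\alpha_k\ge0$.
Thus, for $\theta\le0$,
\begin{equation}\label{eq:chain}
v(\theta)/N(\theta)\le v(0)\le y(0)\le y(\theta)/N(\theta).
\end{equation}
If $y(0)=0$, then $v\equiv0$ and $\kappa_k\equiv1$.
If $y(0)>0$, then $\kappa_k=1-v/y$ is nonincreasing with values in $[0,1]$, and by (\ref{eq:mlr}) the last inequality in (\ref{eq:chain}) is strict for $\theta<0$.
In both cases $\kappa_k(\theta)>0$ for $\theta<0$.
The step adds mass $v(\theta)$ on $B_k$ and removes the same mass elsewhere.
Since $\kappa_k$ is nonincreasing, $\Psi'_{k,\theta}$ satisfies the inequality in (iii) for all $u\ge t_k$.

\paragraph{Second step.}
At $\theta=0$, the weight remaining outside $B_k$ has total mass $\alpha-\alpha_k$.
For $k=K$ this is zero, so $\lambda_K=0$, the step changes nothing, and $m_K(0)=0$.
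The step also changes nothing if $D_k$ is empty.
In the remaining cases, (F4) gives
\[\alpha\le P(E_k)\le\alpha_k+Q_{k,0}(H_{k,0};I_k),\]
and therefore
\begin{align*}
Q_{k,0}(\Psi'_{k,0};D_k)&\le\alpha-\alpha_k-Q_{k,0}(\Psi'_{k,0};I_k)\\
&\le Q_{k,0}(H_{k,0}-\Psi'_{k,0};I_k)\le Q_{k,0}(V_{k,0};I_k).
\end{align*}
That is, $0\le\lambda_k\le1$.
Now let $v(\theta)=\lambda_kQ_{k,\theta}(V_{k,\theta};I_k)$ and $y(\theta)=Q_{k,\theta}(\Psi'_{k,\theta};D_k)$, so that $v(0)=y(0)$.
At $u=t_k$, the functional $H_{k,\theta}$ satisfies the inequality in (iii) with equality, and so $V_{k,\theta}$ satisfies the reverse inequality.
The argument of the first step applies with $s_0=a_k$.
It shows that $\kappa'_k$ is nonincreasing, takes values in $[0,1]$, and is positive for $\theta<0$.
Mass is again conserved, and $m_k(0)=y(0)-v(0)=0$.

This proves (i).
For (ii), the only new support comes from $H_{k,\theta}=1$, which implies $S(t)\ge\theta(t-t_k)\ge\theta t$ because $\theta\le0$.
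For (iii), the weight on $D_k$ is a product of two nonnegative factors that satisfy the inequality.
The weight on $I_k$ equals $1-(1-\Psi'_{k,\theta})(1-\lambda_kH_{k,\theta})$, which lies in $[0,1]$ and is nondecreasing in both $\Psi'_{k,\theta}$ and $H_{k,\theta}$.
The induction is complete.

\subsection{Outcomes that do not reject}
Let $G_k(s,\theta)$ be the probability in (\ref{eq:L}).
For $z\in D_k$, define
\[\ell(z)=P(T\ge k\mid S_k=z),\qquad g_\theta(z)=E_\theta[\Psi_{k+1,\theta}\one\{T\ge k\}\mid S_k=z],\]
and set both to zero outside $D_k$.
The function $\ell$ is free of $\theta$, we have $0\le g_\theta\le\ell$, and $g_\theta$ is nonincreasing in $\theta$ by (\ref{eq:cond}).
Note that
\begin{equation}\label{eq:diff}
m_k(\theta)-G_k(s,\theta)=E_\theta[g_\theta(S_k)\one\{S_k<s\}]-E_\theta[(\ell-g_\theta)(S_k)\one\{S_k\ge s\}].
\end{equation}

\paragraph{Exactness and agreement.}
By (F3) with $s_0=s$, the right side of (\ref{eq:diff}) divided by $N(\theta)$ is nonincreasing.
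So if the inequality in (\ref{eq:L}) holds at some $\theta$, it holds at all smaller values.
For $\theta\le0$, the event
\[R_\theta=R\cup\{S_T\in D_T,\ G_T(S_T,\theta)\le m_T(\theta)\}\]
therefore satisfies the inclusions in (\ref{eq:sandwich}).
Since $0\le m_k(\theta)\le P_\theta(T=k,\,S_k\in D_k)$, the probability integral transform and (i) with $k=K$ give
\[P_\theta(R_\theta)=P_\theta(R)+\sum_{k\le K}m_k(\theta)=\alpha .\]
Thus (\ref{eq:sandwich}) holds for every $\theta$, and (F2) yields $P_\theta(L>\theta)=\alpha$.
The event $\{L>0\}$ is contained in $R$ and has the same null probability, so the two agree almost surely.

\paragraph{Containment.}
By (ii), $g_\theta(z)=0$ for $z<\theta t_k$, and so $m_k(\theta)\le G_k(\theta t_k,\theta)$.
A non-rejecting outcome $(k,s)$ in $R_\theta$ with $s<\theta t_k$ must then have $G_k(s,\theta)=G_k(\theta t_k,\theta)$, and such outcomes form a null set.
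If $\htheta<L\le0$, the outcome lies in this null set for some rational $\theta\in(\htheta,L)$.
Hence $L\le\htheta$ almost surely.

\paragraph{Finiteness.}
For almost every outcome $(k,s)$ with $s\in D_k$, there is an $\epsilon>0$ such that $J=\{T=k,\ S_k\in D_k,\ S_k<s-\epsilon\}$ has positive probability.
For sufficiently negative $\theta_0$, the part of $J$ on which $S(t)>\theta_0t+c$ throughout $[t_1,t_k]$ also has positive probability, and hence so does $J\cap\{\Psi_{1,\theta_0}=1\}$.
On $J$,
\[\Psi_{k+1,\theta_0}\ge\Psi_{1,\theta_0}\prod_{j\le k}\kappa_j(\theta_0)\kappa_j'(\theta_0),\]
and the product is positive.
So $g_{\theta_0}>0$ on a subset of $(-\infty,s-\epsilon)$ of positive measure.
Divide (\ref{eq:diff}) by $N(\theta)$ and let $\theta\to-\infty$.
By (\ref{eq:mlr}), the first term tends to infinity and the second stays bounded.
Hence $L>-\infty$.

\subsection{The upper limit and future independence}
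For a two-sided design, the preceding arguments apply to the reflected design.
For a one-sided design, reflection turns (\ref{eq:U}) into (\ref{eq:L}), with $D_k$ replaced by the entire reflected stopping region, the weight $\Psi_{1,\theta}$ used at every analysis, and $\theta$ ranging over $\mathbb R$.
This weight satisfies (iii) for all real $\theta$, and its allocations sum to $\alpha$ by (\ref{eq:c}).
The proofs of exactness and finiteness therefore apply, with $R$ omitted from $R_\theta$.
The weight vanishes unless $S_k\ge\theta t_k+c$, so the containment argument gives $U\ge\htheta+c/t_T$ after reflecting back.

Finally, $c$ depends only on $\alpha$, $t_1$ and $\tmax$, and the other quantities used when $T=k$ involve only analyses $1,\dots,k$.
This gives (P5) and completes the proof of Result \ref{res:main}.

\section{Derivation of the Necessity of the Assumptions}\label{app:sharp}
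\subsection{Timing of the first analysis}
Suppose that $P(E_0)<\alpha$.
Place the analyses on a dyadic grid of $[t_1,\tmax]$ that includes both endpoints.
By continuity of paths, the grid can be taken so fine that
\[\pi_0=P(W_k\le0\text{ for all }k\le K)<\alpha .\]
For a constant $d>0$, let the trial continue at $k<K$ while $S_k<dt_k$ in the one-sided design, and while $|S_k|<dt_k$ in the two-sided design.
Choose $d$ so large that
\[\pi_1=P\big(|W(t)|\ge dt\text{ for some }t\in[t_1,\tmax]\big)<\alpha-\pi_0 .\]
The null probability of early rejection in each direction is then below $\alpha$.
Since $\alpha<1/2$, a finite final critical value $b_K>0$ brings the size to exactly $\alpha$, in each direction in the two-sided case.

At $\theta=d$, continuing past analysis $k$ implies $W_k<0$, and an early upper stop implies $\htheta\ge d$.
So $\htheta<d$ requires either $W_k<0$ for all $k\le K$ or an early lower stop, which means $W_k\le-2dt_k$ for some $k$.
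Under (P4),
\[P_d(U<d)\le P_d(\htheta<d)\le\pi_0+\pi_1<\alpha,\]
contradicting (P2). This proves part (a).

\subsection{Positive futility boundaries}
Let $J=\{T>k\}$, and let $\mu$ be the null sub-distribution of $S_k$ on $J$.
Put $M=P_0(J)$ and $\beta=\alpha-\alpha_k$.
The violation of Assumption \ref{as:fut} means that $a_k>0$ and
\begin{equation}\label{eq:viol}
P_0\big(J,\ S(t)\ge0\text{ on }[t_k,\tmax]\big)<\beta .
\end{equation}
The given design spends $\beta$ after analysis $k$ and cannot reject when all later scores are negative, so $0<\beta<M$.
The measure $\mu$ has a positive density on $(a_k,b_k)$.

Suppose a rule satisfies (P2)--(P5) for two completions.
By (P2) and (P5), the quantity $P_\theta(J,\,L>\theta)=\alpha-P_\theta(T\le k,\,L>\theta)$ is the same for both.
For $\theta<0$, (P3) and (P4) then give
\begin{equation}\label{eq:two}
P_\theta(J,\ \text{completion 1 rejects})\le P_\theta(J,\ \htheta>\theta\text{ in completion 2}).
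\end{equation}
We first violate (\ref{eq:two}) with two idealized completions, and then discretize them.

\paragraph{First completion.}
Stop at once, and reject if $S_k\ge x_1$, where $\mu[x_1,b_k)=\beta$. Note that $x_1>a_k$.
As $\theta\uparrow0$, the left side of (\ref{eq:two}) is
\begin{equation}\label{eq:first}
\beta+\theta\int_{x_1}^{b_k}s\,d\mu(s)+O(\theta^2).
\end{equation}

\paragraph{Second completion.}
Reject at once if $S_k\ge x$.
Otherwise, stop for futility at the first time $\sigma\in[t_k,\tmax]$ with $S(\sigma)=\theta\sigma$.
If there is no such time, write $\sigma=\infty$ and reject if $S(\tmax)>0$.
The null probability of rejection on $J$ is continuous and strictly decreasing in $x\in[a_k,b_k]$.
It equals $M$ at $x=a_k$, and by (\ref{eq:viol}) it is below $\beta$ at $x=b_k$ when $\theta$ is close to $0$.
So it equals $\beta$ at some $x_2\in(a_k,b_k)$, which we use.

Let $F=J\cap\{S_k<x_2,\ \sigma\le\tmax\}$ be the futility event.
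The other non-rejecting paths in $J$ stay above the line $\theta t$ and end at some $y\in(\theta\tmax,0]$.
Given $S_k=s$ and this endpoint, the probability of staying above the line is
\[1-\exp\Big\{-\frac{2(s-\theta t_k)(y-\theta\tmax)}{\tmax-t_k}\Big\}\le\frac{2(s-\theta t_k)|\theta|\tmax}{\tmax-t_k}.\]
The endpoint has a bounded conditional density and ranges over an interval of length $|\theta|\tmax$.
These paths thus have null probability $O(\theta^2)$, and $P_0(F)=M-\beta-O(\theta^2)$.
On $F$, the likelihood ratio at $\sigma$ is $\exp(\theta^2\sigma/2)\ge1$, so $P_\theta(F)\ge P_0(F)$.
The right side of (\ref{eq:two}) is therefore
\begin{equation}\label{eq:second}
P_\theta(J)-P_\theta(F)\le\beta+\theta\int_{a_k}^{b_k}s\,d\mu(s)+O(\theta^2).
\end{equation}
Since $\int_{a_k}^{x_1}s\,d\mu(s)>0$, (\ref{eq:first}) exceeds (\ref{eq:second}) for some $\theta<0$, which we now fix.

\paragraph{Discretization.}
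Let $u_j=t_k+j(\tmax-t_k)/n$ for $j=1,\dots,n$.
Completion 1 has its final analysis at $u_1$, with critical value $x$.
Completion 2 has analyses at $u_1,\dots,u_n$.
It has efficacy boundary $x$ at $u_1$, no other interim efficacy boundary, futility boundary $\theta u_j<0$ for $j<n$, and final critical value $1/n$.

Brownian paths are continuous, and almost surely a path that meets the line $\theta t$ also goes strictly below it before $\tmax$.
Hence, as $n\to\infty$ and along any convergent sequence of values of $x$, the indicators of rejection and of $\{\htheta>\theta\}$ converge almost surely to their idealized versions.
The sizes are continuous and monotone in $x$, and their limits are strictly decreasing on $(a_k,b_k)$.
For large $n$, each size therefore equals $\alpha$ at a positive value of $x$, and these values tend to $x_1$ and $x_2$, respectively.
Both sides of (\ref{eq:two}) converge to their idealized values, so (\ref{eq:two}) fails for large $n$.
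This proves part (b).

\section{Derivation for Prespecified Designs}\label{app:adapt}
For necessity, note that $\{L>\theta\}\subseteq\{\htheta>\theta\}$ for all $\theta$, and that $\{L>\theta\}\subseteq R$ for $\theta\ge0$.

For sufficiency, (\ref{eq:adapt}) at $\theta=0$ shows that $\htheta>0$ almost surely on $R$.
Suppose that $\htheta=m$ is observed.
If $R$ occurs, let $q(\theta)=P_\theta(R,\,\htheta\ge m)$ for $\theta\ge0$.
Then $q(0)\le\alpha$, $q$ is strictly increasing on $[0,m]$ by (F1), and $q(\theta)\ge\alpha$ for $\theta\ge m$ by (\ref{eq:adapt}).
Let $L$ be the root of $q=\alpha$ in $[0,m]$.

If $R$ does not occur, let $q(\theta)=P_\theta(R\cup\{\htheta\ge m\})$ for $\theta\le0$, and put $m_0=\min(m,0)$.
Then $q\ge\alpha$ on $[m_0,0]$, and $q$ is strictly increasing on $(-\infty,m_0]$ by (F1).
Comparing likelihoods at $\theta$ and $m_0$ gives $q(\theta)\le\exp\{-t_1(m_0-\theta)^2/2\}$ for $\theta\le m_0$.
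So $q=\alpha$ has a unique root $L\le m_0$.

In both cases $L\le\htheta$.
Define $R_\theta=R\cap\{q(\theta)<\alpha\}$ for $\theta>0$, and $R_\theta=R\cup(R^c\cap\{q(\theta)<\alpha\})$ for $\theta\le0$.
These events satisfy the inclusions in (\ref{eq:sandwich}).
We have $P_\theta(R)\ge\alpha$ for $\theta>0$ by (\ref{eq:adapt}), and $P_\theta(R)\le\alpha$ for $\theta\le0$ by (F1).
Since $\htheta$ has no atoms, the probability integral transform gives $P_\theta(R_\theta)=\alpha$.
By (F2), $P_\theta(L>\theta)=\alpha$ for all $\theta$.
Finally, $\{L>0\}\subseteq R$ and both events have null probability $\alpha$, so they agree almost surely.
This proves Result \ref{res:adapt}.

\end{document}
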